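\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}

\begin{document}

\title{A short proof of the classification of ordered C*-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Blecher and Werner
that the natural orderings on a selfadjoint ternary ring of operators
correspond to the open central tripotents in its second dual.
The tripotent is obtained directly from the positive cone, as the limit of
the net $x(1+x)^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BW} Blecher and Werner determined all the orderings that an
involutive C*-bimodule $Z$ can acquire from a realization as a selfadjoint
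ternary ring of operators. Their main result \cite[Theorem 4.16]{BW}
matches these `natural orderings' with the open central selfadjoint
tripotents in the second dual $Z''$, bijectively and preserving order.
Our purpose is to prove this theorem, matrix cones included, from the first
properties of C*-algebras and their second duals.

The proof rests on two features of the positive cone $Z_+$ of such a ring:
it is stable under $x \mapsto x(1+x)^{-1}$, and under
$x \mapsto z x z^*$ for $z \in Z$. The first produces a projection in
$Z''$, together with the increasing net which shows that it is open.
The second makes this projection central. There is no need to introduce a
C*-algebra or an ideal inside $Z$, or to identify the
cone which $Z''$ inherits from the given realization.
Section 2 contains the definition of the cones
attached to a tripotent, and one lemma. The theorem is proved in
Section 3, where its weak* version also appears. In Section 4 we deduce the
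description of maximal orderings from \cite[Section 5]{BW}.

Let us fix our terminology, which follows \cite{BW}.
A {\em $*$-TRO} is a closed selfadjoint subspace $Z$ of a C*-algebra $B$
such that $xyz \in Z$ for all $x,y,z \in Z$. We may and do take $B$ to be
unital. If $B$ is a W*-algebra and $Z$ is weak* closed, then $Z$ is a
{\em $*$-WTRO}. The space $M_n(Z)$ is a $*$-TRO in $M_n(B)$, and we put
$M_n(Z)_+ = M_n(Z) \cap M_n(B)_+$. Linear maps are applied to matrices
entrywise, and $b \in B$ is identified with
${\rm diag}(b,\ldots,b) \in M_n(B)$.

A {\em ternary $*$-morphism} is a linear map which preserves the involution
and the ternary product. An {\em involutive ternary system} is an operator
space $Z$, with an involution and a ternary product, which admits a
completely isometric ternary $*$-morphism $\pi$ into a C*-algebra.
We call any such $\pi$ a {\em realization} of $Z$; its range is a $*$-TRO.
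(Injective ternary morphisms between $*$-TRO's are automatically completely
isometric \cite{Ham}, so this requirement excludes no orderings.)
A {\em natural ordering} on $Z$ is a sequence of cones of the form
$$\{ X \in M_n(Z) : \pi(X) \geq 0 \}, \qquad n \in {\mathbb N},$$
for a realization $\pi$. Its first term is a {\em natural cone}.
Orderings are compared by inclusion at every level $n$.

If $Z$ is a $*$-TRO in $B$, we identify $Z''$ with the weak* closure of $Z$
in $B''$. In a W*-algebra the involution is weak* continuous and the product
is separately weak* continuous. Taking limits in one variable at a time, we
see that the weak* closure of a $*$-TRO is a $*$-WTRO, and that
the second adjoint of a bounded ternary $*$-morphism is a ternary
$*$-morphism. In particular, the involution and ternary product of $Z''$ do
not depend on the realization of $Z$.

The original proof goes through the C*-algebras $J(Z) = Z \cap Z^2$ and
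$Z + Z^2$, where $Z^2$ is the closed span of products of two elements.
It uses the theory of $M$-ideals both to show that
$J(Z)^{\perp\perp} = J(Z'')$ and to show that the identity of this algebra is
central. The shortest later treatment known to us is that of Blecher and Neal
\cite[Section 2]{BN}, who prove the analogous theorem for ternary rings
without involution, where centrality does not arise. They replace $M$-ideals
by `inner C*-ideals'. Their main step shows, by a convexity argument, that
$Z$ meets the Peirce $2$-space of an open tripotent in a weak* dense
C*-subalgebra. For the matrix cones they use the fact that positive ternary
morphisms between C*-algebras are $*$-homomorphisms. None of these results is
needed below; Proposition \ref{support} takes their place.

Several of our ingredients are borrowed. The net $x(1+x)^{-1}$ comes
from the classical construction of an approximate identity
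\cite[Section 1.4]{Ped}. Approximation by odd polynomials is a standard tool
for triple systems, used in \cite[Section 3]{BN} to show that range
tripotents are open. Lemma \ref{basic} (3) is a case of
\cite[Lemma 2.4]{BN}. Finally, the map in Proposition \ref{twist} is a
compact form of the direct sum in the proof of \cite[Theorem 4.9]{BW}, and a
selfadjoint counterpart of the map in \cite[Proposition 2.3]{BN}.
We include proofs of all of these.

\section{Central tripotents}

\begin{definition} \label{cones}
A {\em central tripotent} in a $*$-TRO $E$ is an element $u \in E$ which
commutes with every element of $E$ and satisfies $u = u^* = u^3$.
For two central tripotents, $u \leq v$ means that $uvu = u$. We set
$$\fc_u^n = \{ Y u Y^* : Y \in M_n(E) \}, \qquad \fc_u = \fc_u^1 .$$
When $E = Z''$ for a $*$-TRO $Z$, we also set
$$\fd_u^n = \fc_u^n \cap M_n(Z), \qquad \fd_u = \fd_u^1 .$$
In this case $u$ is called {\em open} if it is the weak* limit of a net
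$(x_t)$ in $\fd_u$ with $x_t - x_s \in \fd_u$ whenever $s \leq t$.
\end{definition}

These are the notions of \cite{BW}, up to two changes of wording.
There, a central tripotent is only required to commute with the products
$ef$, for $e,f \in E$. But commuting with $ue$ and $eu$ gives
$u^2 e = ueu = eu^2$, and hence
$$ue = u(u^2 e) = u(eu^2) = (ueu)u = (eu^2)u = eu .$$
Also, $\fc_u$ is introduced there as the positive cone of the C*-algebra
$uEu$ with product $x \cdot y = xuy$, that is, as
$\{ yuy^* : y \in uEu \}$. This is the same set, because
$eue^* = (ueu)u(ueu)^*$.

Since centrality amounts to the identity $uef = efu$, everything in
Definition \ref{cones} is expressed by the involution, the ternary product,
and the weak* topology. So the definition makes sense for involutive
ternary systems, and may be checked in whichever realization is convenient.

\begin{lemma} \label{basic}
Let $E$ be a $*$-TRO.
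\begin{itemize}
\item[(1)] If $X \in M_n(E)_+$, and $f$ is a continuous real function on
$[0,\infty)$ with $f(0) = 0$, then $f(X) \in M_n(E)$.
\item[(2)] If $p \in E$ is a projection commuting with $E$, then
$$\fc_p^n = \{ X \in M_n(E)_+ : pX = X \} .$$
\item[(3)] If $u \in E$ is a central tripotent and $x \in \fc_u$, then
$ux = |x|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ Odd powers of $X$ lie in $M_n(E)$, and the odd extension of $f$ is a
uniform limit of odd polynomials on $[-\Vert X \Vert, \Vert X \Vert]$.

(2) \ A matrix $YpY^*$ is positive and is fixed by $p$. Conversely, if
$X \in M_n(E)_+$ and $pX = X$, then $X = X^{1/2} p X^{1/2}$, and
$X^{1/2} \in M_n(E)$ by (1).

(3) \ If $x = eue^*$, then $x = x^*$, $ux = (ue)(ue)^* \geq 0$, and
$(ux)^2 = u^2 x^2 = x^2$.
\end{proof}

\section{Natural orderings}

We first pass from a realization to a tripotent.

\begin{proposition} \label{support}
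Let $Z$ be a $*$-TRO in a W*-algebra, with weak* closure $E$. The elements
$$e_x = x(1+x)^{-1}, \qquad x \in Z_+,$$
form an increasing net in $Z_+$. This net converges weak* to a projection
$u \in E$ which commutes with $E$, and
$M_n(Z)_+ = \fc_u^n \cap M_n(Z)$ for all $n$.
\end{proposition}

\begin{proof}
The set $Z_+$ is directed, as $x, y \leq x+y$. We have $e_x \in Z_+$ by
Lemma \ref{basic} (1), and $e_x = 1 - (1+x)^{-1}$ increases with $x$, since
inversion reverses order. Thus the net converges weak* to its supremum
$u \in E$, and $0 \leq u \leq 1$. For $x \in Z_+$ and $t > 0$, the
inequality $e_{tx} \leq u$ gives
$$0 \leq x(1-u)x \leq x(1+tx)^{-1}x \leq t^{-1} x .$$
Letting $t \to \infty$ we get $(1-u)^{1/2} x = 0$, and so
\begin{equation} \label{kill}
(1-u)x = 0, \qquad x \in Z_+ .
\end{equation}
We now apply (\ref{kill}) three times.

First take $x = e_y$ and pass to the limit over $y$. This gives $(1-u)u = 0$,
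so $u$ is a projection.

Next take $x = z e_y z^*$, where $z \in Z$. In the limit,
$(1-u) z u z^* = 0$. Thus $a = (1-u)zu$ satisfies $aa^* = 0$, which means
that $zu = uzu$. Replacing $z$ by $z^*$ and taking adjoints gives
$uz = uzu$. So $u$ commutes with $Z$, and hence with $E$.

Finally, take for $x$ the diagonal entries of a matrix $X \in M_n(Z)_+$.
The positive matrix $(1-u)X = (1-u)X(1-u)$ then has zero diagonal, so it is
zero. Thus $uX = X$ for all $X \in M_n(Z)_+$, and the last assertion follows
from Lemma \ref{basic} (2).
\end{proof}

To go back from a tripotent to a realization, we multiply by a symmetry.

\begin{proposition} \label{twist}
Let $u$ be a central tripotent in a $*$-TRO $E \subset B$, and let
$r = 1 - u^2$. Then
$$\pi : E \to B \oplus B, \qquad \pi(e) = \big( (u+r)e, \, (u-r)e \big),$$
is a realization of $E$, and
$\fc_u^n = \{ X \in M_n(E) : \pi(X) \geq 0 \}$ for all $n$.
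\end{proposition}

\begin{proof}
Since $r$ is a projection and $ur = 0$, the elements $u \pm r$ are
selfadjoint unitaries. They commute with $E$, so $\pi$ is a completely
isometric ternary $*$-morphism. The element $p = \pi(u) = (u^2,u^2)$ is a
projection commuting with $\pi(E)$. If $\pi(X) \geq 0$, then
$(1-p)\pi(X) = (rX, -rX)$ is positive too, and therefore zero.
Lemma \ref{basic} (2) now gives
$M_n(\pi(E))_+ = \fc_p^n = \pi(\fc_u^n)$.
\end{proof}

\begin{theorem} \label{main} {\rm (Blecher and Werner)} \
Let $Z$ be an involutive ternary system.
\begin{itemize}
\item[(1)] The natural orderings on $Z$ are exactly the sequences
$(\fd_u^n)$, where $u$ is an open central tripotent in $Z''$.
In particular, the natural cones are exactly the cones $\fd_u$ for such $u$.
\item[(2)] If $u, v$ are open central tripotents in $Z''$, then
$$u \leq v \quad \Longleftrightarrow \quad
\fd_u^n \subset \fd_v^n \ \mbox{ for all } n
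\quad \Longleftrightarrow \quad \fd_u \subset \fd_v .$$
The map $u \mapsto (\fd_u^n)$ is a bijection, and hence an order
isomorphism, from the open central tripotents onto the natural orderings.
\end{itemize}
\end{theorem}

\begin{proof}
(1) \ Given a natural ordering, identify $Z$ with a $*$-TRO in a C*-algebra
$B$ by a realization which induces it. Proposition \ref{support}, applied in
$B''$, gives a central tripotent $u \in Z''$ with $M_n(Z)_+ = \fd_u^n$ for
all $n$. Since $Z_+ = \fd_u$, the net $(e_x)$ shows that $u$ is open.
Conversely, let $u$ be any central tripotent in $Z''$. The realization of
$Z''$ in Proposition \ref{twist} restricts to a realization of $Z$, which
induces $(\fd_u^n)$.

(2) \ If $uvu = u$ and $Y \in M_n(Z'')$, then $Yu^2 \in M_n(Z'')$ and
$u^2 v u^2 = u^3 = u$. Hence $YuY^* = (Yu^2) v (Yu^2)^*$, and so
$\fd_u^n \subset \fd_v^n$ for all $n$. Now suppose only that
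$\fd_u \subset \fd_v$. By Lemma \ref{basic} (3),
$$vx = |x| = ux, \qquad x \in \fd_u .$$
As $u$ is a weak* limit of elements of $\fd_u$, it follows that $vu = u^2$,
and so $uvu = u$. This proves the equivalences. If $\fd_u = \fd_v$ then the
same argument gives $u^2 = uv = v^2$, whence $u = u^2 v = v^3 = v$.
So the map is injective, and it is surjective by (1).
\end{proof}

A {\em natural dual ordering} on a $*$-WTRO is one induced by a realization
which is a weak* homeomorphism onto a $*$-WTRO. The classification of these
(\cite[Theorem 4.9 and Proposition 4.11 (1)]{BW}) comes out of the same
argument.

\begin{corollary}
For a $*$-WTRO $E$, the map $u \mapsto (\fc_u^n)$ is an order isomorphism
from the central tripotents in $E$ onto the natural dual orderings on $E$.
\end{corollary}

\begin{proof}
Every natural dual ordering has this form, by the case $Z = E$ of
Proposition \ref{support}. Conversely, the map in Proposition \ref{twist} is
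the diagonal embedding followed by multiplication by a unitary, so it is a
weak* homeomorphism onto a $*$-WTRO. The proof of Theorem \ref{main} (2)
applies with $\fc$ in place of $\fd$, because $u = uuu^* \in \fc_u$.
\end{proof}

{\bf Remarks.} 1) \ Openness was not used in showing that $(\fd_u^n)$ is
natural, nor in showing that $u \leq v$ implies $\fd_u^n \subset \fd_v^n$.

2) \ The proof gives a formula for the open tripotent of a natural cone
$\fd$. It is the weak* limit of $x(1+|x|)^{-1}$, as $x$ runs through $\fd$,
directed by the ordering which $\fd$ defines. The formula is valid in every
realization of $Z$, since $t/(1+|t|)$ is an odd function.

\section{Maximal orderings}

An {\em operator space ordering} on $Z$ is a sequence of cones
$\{ X \in M_n(Z) : T(X) \geq 0 \}$, where $T$ is a $*$-linear complete
isometry into a C*-algebra, not necessarily preserving the ternary product.
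To compare these with natural orderings we use, as in \cite{BW}, the
universal property of Hamana's ternary envelope (\cite{Ham}; see
\cite[Theorem 2.1]{BKNW} for the selfadjoint form). For an involutive ternary
system $Z$ it says the following: if $T$ is as above, and $W$ is the $*$-TRO
generated by $T(Z)$, then there is a contractive ternary $*$-morphism
$\rho : W \to Z$ with $\rho \circ T = I_Z$. This fact played no part in
Section 3.

\begin{theorem} {\rm (\cite[Lemma 5.3 and Theorem 5.4]{BW})} \
Each operator space ordering on an involutive ternary system $Z$ is contained
in a maximal one. The maximal ones are the orderings $(\fd_u^n)$, where $u$
is maximal among the open central tripotents in $Z''$.
\end{theorem}

\begin{proof}
Take $T$, $W$ and $\rho$ as above, and let $p \in W''$ be the tripotent of the
inherited ordering of $W$. Since $\rho''$ is a surjective ternary
$*$-morphism, $v = \rho''(p)$ is a central tripotent in $Z''$. If
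$T(X) \geq 0$, then $T(X) = YpY^*$ for some $Y \in M_n(W'')$, and so
$X = \rho''(Y) v \rho''(Y)^* \in \fd_v^n$. By Remark 1, every operator space
ordering is therefore contained in a natural one.

By Zorn's lemma and Theorem \ref{main}, it remains to find an upper bound for
a nonempty chain of natural orderings. Their open tripotents form an
increasing net $(u_t)$ in the unit ball of $Z''$. Let $w$ be a weak* cluster
point; it is selfadjoint and commutes with $Z''$. For $s \geq t$ we have
$u_s u_t = u_t^2$, so $w u_t = u_t^2$. Hence
$u_t w u_t = u_t$ and $w^2 u_t = u_t$. The second identity gives $w^3 = w$,
and then the first says that $u_t \leq w$. By Remark 1, $(\fd_w^n)$ is a
natural ordering containing the whole chain.
\end{proof}

\end{document}
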